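\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\tr}{{\rm tr}\,}
\newcommand{\rk}{{\rm rank}\,}
\newcommand{\im}{{\rm im}\,}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mC}{\mathbb C}
\newcommand{\Mat}{{\rm Mat}(N,\mathbb C)}
\newcommand{\e}{\varepsilon}
\def\beq{\begin{equation}}
\def\eq{\end{equation}}
\def\p{\partial}

\begin{document}

\begin{center}
{\Large{\bf Landau-Lifshitz chains with spins of arbitrary rank}}

\vspace{3mm}

{\Large{\bf from the associative Yang-Baxter equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Domanevsky and Zotov used solutions of the associative Yang-Baxter equation to construct a space-discrete
Landau-Lifshitz equation for spin matrices of rank one. We remove the restriction on the rank and on the
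spectrum. Every point where all Lax matrices of the chain degenerate to the same rank provides a hierarchy of
commuting local Hamiltonian flows with explicit Lax pairs. In the continuous limit these flows turn, one by one,
into the Landau-Lifshitz hierarchy on an arbitrary semisimple orbit with nonzero trace. The second order
equation and its Hamiltonian are written explicitly. We also find a nearest-neighbour discretization of this
equation and a Poisson discretization of time for it.
\end{abstract}

\parskip 5pt plus 1pt

\subsection*{\underline{Introduction}}
The higher rank Landau-Lifshitz models are 1+1 field theories for a matrix $S(t,x)\in\Mat$. They are defined by
the Zakharov-Shabat equation
\beq\label{a1}
\p_tU(z)-\p_xV(z)+[U(z),V(z)]=0\,,\qquad U(z)={\rm tr}_2\big(r_{12}(z)S_2\big)\,,\qquad S_2=1_N\otimes S\,.
\eq
Here $r_{12}(z)$ is the classical limit of a solution of the associative Yang-Baxter equation \cite{FK}
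\beq\label{a2}
R^\hbar_{12}R^{\eta}_{23}=R^{\eta}_{13}R_{12}^{\hbar-\eta}+R^{\eta-\hbar}_{23}R^\hbar_{13}\,,\qquad
R^\hbar_{ab}=R^\hbar_{ab}(z_a-z_b)\,.
\eq
The elliptic case with $N=2$ is the XYZ magnet \cite{Skl,FT}. For general $N$ a matrix $V(z)$ was proposed by
Atalikov and Zotov \cite{AtZ} under the constraint $S^2=\sigma S$, with a Hamiltonian description for $\rk S=1$.

The lattice counterpart is a periodic chain of relativistic tops \cite{LOZ,KrZ}, governed by the equation
\beq\label{a3}
\dot\mL^k(z)=\mL^k(z)M^k(z)-M^{k-1}(z)\mL^k(z)\,,\qquad \mL^k(z)={\rm tr}_2\big(R^\eta_{12}(z)S^k_2\big)\,.
\eq
Domanevsky and Zotov \cite{DZ} found matrices $M^k(z)$ for one flow in the case $\rk S^k=1$. The rank one
equation of \cite{AtZ} appears in the subleading order of its continuous limit. The elliptic rank one chain and its
Hamiltonian were described earlier in \cite{ZZ}, see also \cite{MZ} for $N=2$. For a general matrix $S$ the
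$r$-matrix structure still gives commuting integrals. However, it is pointed out in \cite{DZ} that the explicit
equations and $V$-matrices rely on the above constraints, even in the continuous model.

\noindent{\bf Purpose of the paper.} We drop these constraints and construct the following scheme for the
whole class of $R$-matrices of \cite{DZ}:
$$
\underline{\hbox{Fully discrete model}}
\ \stackrel{\tau\to0}{\longrightarrow}\
\underline{\hbox{Chain of arbitrary rank}}
\ \stackrel{\eta\to0}{\longrightarrow}\
\underline{\hbox{L-L model on an orbit}}
$$
The main results are Statements 3 and 4. The first gives a hierarchy of local Hamiltonian flows of the chain, with
no restriction on the rank or the spectrum of the spins. The equation of \cite{DZ} is its lowest flow in the
case of rank one. The second gives the continuous limit of every flow, on any semisimple orbit with nonzero trace.
It rests on a normal form of the Lax matrix (Statement 1), which deforms an adjoint orbit into a phase space of the
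relativistic top. The limiting equations are described in Statement 2. For $S^2=\sigma S$ and $\rk S>1$ their
$V$-matrix contains a term which is absent in \cite{AtZ}. Time is discretized in Statement 5.

Several ingredients come from earlier work. Local integrals are traditionally extracted from the points where the
Lax matrix degenerates \cite{IK,FT}. The closest construction is due to Krichever \cite{Kr}. He attached commuting
flows to the poles and the zeros of chains on smooth algebraic curves, assuming residues of rank one and simple
zeros of the determinant. We use the same idea for arbitrary multiplicities, and the identity (\ref{a2})
replaces the Riemann-Roch theorem. Symplectic leaves of the Sklyanin bracket are studied geometrically in \cite{HM}.
Matrix Zakharov-Shabat equations on elliptic curves go back to \cite{Ch}, and the generation of continuous
hierarchies by formal series is standard \cite{FT}. Time discretization by refactorization is the method of
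\cite{MV}, and refactorization of matrix theta functions is described in \cite{Od}. A scheme of the above type is
known for the isotropic models on Grassmannians \cite{KIP} and for the XXZ model with $N=2$ \cite{KIPP}.

\subsection*{\underline{Relativistic tops from $R$-matrix identities}}
\paragraph{$R$-matrix properties.}
The class of \cite{DZ} contains the Baxter-Belavin $R$-matrix and its trigonometric and rational degenerations.
Its members are meromorphic unitary solutions of (\ref{a2}) with the skew-symmetry
$R^\hbar_{12}(z)=-R^{-\hbar}_{21}(-z)$. The difference $R^\hbar_{12}(z)-1/\hbar-P_{12}/z$, where $P_{12}$ is the
permutation, is holomorphic in some domain $|\hbar|,|z|<2\rho$. The classical $r$-matrix is defined by
$R^\hbar_{12}(z)=1/\hbar+r_{12}(z)+O(\hbar)$. We identify numbers with scalar matrices, and for $A\in\Mat$ we put
\beq\label{b1}
\begin{gathered}
\mL^\hbar(z,A)={\rm tr}_2\big(R^\hbar_{12}(z)A_2\big)=\frac{\tr A}{\hbar}+\frac Az+K^\hbar(z,A)\,,\qquad
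F^\hbar(z,A)=z\,\mL^\hbar(z,A)\,,\\
L(z,A)={\rm tr}_2\big(r_{12}(z)A_2\big)=\frac Az+K^0(z,A)=\frac Az+E^0(A)+zE^1(A)+O(z^2)\,.
\end{gathered}
\eq
The function $K^\hbar(z,A)$ is linear in $A$ and holomorphic for $|\hbar|,|z|<2\rho$. When the superscript of
$\mL$ or $F$ is omitted, it equals $\eta$. We also use $E^\eta(A)=\eta^{-1}\tr A+K^\eta(0,A)$.

\paragraph{Product formulae.}
Interchange the indices 2 and 3 in (\ref{a2}) and apply the skew-symmetry. This gives
$R^\alpha_{12}R^\beta_{13}=R^\beta_{23}R^{\alpha+\beta}_{12}+R^{\alpha+\beta}_{13}R^\alpha_{32}$.
Multiplying by $A_2B_3$ and taking ${\rm tr}_{2,3}$, we get
\beq\label{b2}
\mL^\alpha(z-a,A)\,\mL^\beta(z-b,B)=\mL^{\alpha+\beta}\big(z-a,A\mL^\beta(a-b,B)\big)
+\mL^{\alpha+\beta}\big(z-b,\mL^\alpha(b-a,A)B\big)\,.
\eq
The constant terms of (\ref{b2}) at $\beta=0$ and at $\alpha=0$ are
\begin{align}
\mL(z,A)L(z-u,B)&=\mL\big(z,AL(-u,B)\big)+\mL\big(z-u,\mL(u,A)B\big)+\tr B\;\p_\eta\mL(z,A)\,,\label{b3}\\
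L(z-u,B)\mL(z,A)&=\mL\big(z,L(-u,B)A\big)+\mL\big(z-u,B\mL(u,A)\big)+\tr B\;\p_\eta\mL(z,A)\,.\label{b4}
\end{align}
Their difference in the limit $\eta\to0$ is
\beq\label{b5}
[L(z,A),L(z-u,B)]=L\big(z,[A,L(-u,B)]\big)+L\big(z-u,[L(u,A),B]\big)\,.
\eq

\paragraph{Poisson structure.}
We use the following result of \cite{KrZ}, in the form stated in \cite{DZ}. The relation
\beq\label{b6}
\{\mL_1(z,S),\mL_2(u,S)\}=[\mL_1(z,S)\mL_2(u,S),r_{12}(z-u)]
\eq
holds for the quadratic Poisson brackets
\beq\label{b7}
\{S_1,S_2\}=[S_1S_2,r^{(0)}_{12}]+[E^\eta(S)_1S_2,P_{12}]\,,
\eq
where $r^{(0)}_{12}$ is the constant term of $r_{12}(z)$ at $z=0$.

Let $w$ be either $0$ or a point where $R^\eta_{12}(z)$ and $r_{12}(z)$ are regular. Then
{\em every Hamiltonian flow preserves the rank of $F=F(w,S)$}. It suffices to check that $\dot F=FX-X'F$ with
regular $X,X'$. For $w\neq0$ this follows from the residue of (\ref{b6}) at $u=0$. For $w=0$ we have $F=S$, and it
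follows from (\ref{b7}), whose last commutator equals $E^\eta(S)_1P_{12}S_1-S_1P_{12}E^\eta(S)_1$.

\paragraph{Normal form of the Lax matrix.}
A matrix with nonzero trace can be rescaled so that its trace equals $\eta$. This leads to the function
$$
\Phi(z,A)=F^{{\rm tr}A}(z,A)=z+A+zK^{{\rm tr}A}(z,A)\,,
$$
which is holomorphic near $A=0$. A matrix is called {\em small} if it lies in a sufficiently small ball around zero,
depending only on the $R$-matrix.

\noindent{\bf Statement 1.} {\em There is a holomorphic map $\mA(Y)=Y+O(Y^2)$, defined for small $Y$, with the
following properties.

(i) For $|z|\le\rho$
\beq\label{b8}
\Phi(z,\mA(Y))=h(z,Y)\,(z+Y)\,,\qquad h(z,Y)=1+K^0(z,Y)+O(Y^2)\,,
\eq
where $h$ is holomorphic and invertible.

(ii) $\tr\mA(Y)=\tr Y$.

(iii) Let $Y=\sum_ay_aP_a$ be diagonalizable, with spectral projectors $P_a$, and let $0<|\alpha|<\rho$. If $X\ne0$
satisfies $F^\alpha(-y_a,X)P_a=0$ for all $a$, then $\alpha=\tr Y$ and $X$ is proportional to $\mA(Y)$.}

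\noindent{\em Proof.} (i) Right division of a series $\sum_i\Phi_iz^i$ by $z+Y$ gives the quotient
$\sum_i\Phi_i\sum_{p+q=i-1}z^p(-Y)^q$ and the remainder $\sum_i\Phi_i(-Y)^i$, as for matrix polynomials \cite{GLR}.
Write $K^\hbar(z,A)=\sum_iK^\hbar_i(A)z^i$. The remainder of $\Phi(z,A)$ vanishes if and only if
\beq\label{b9}
A+\sum_{i\ge0}K_i^{{\rm tr}A}(A)(-Y)^{i+1}=Y\,.
\eq
By the implicit function theorem (\ref{b9}) has a unique small solution $A=\mA(Y)=Y+O(Y^2)$. The quotient has the
form given in (\ref{b8}).

(ii) The map $\mA$ is locally biholomorphic and $\mA(0)=0$. So it suffices to prove $\tr dA=\tr dY$ at the points
where $Y=\sum_iy_iP_i$ has distinct nonzero eigenvalues and $\tr A\ne0$. For $X\in\Mat$ put
$M(z)=\sum_iL(z+y_i,P_iX)$. Then $M(z)-(z+Y)^{-1}X$ is holomorphic for $|z|\le\rho$. Take $\eta=\tr A$.
Since $\mL(-y_i,A)P_i=0$ by (\ref{b8}), formula (\ref{b3}) gives
$$
\mL(z,A)M(z)=\mL(z,AM(0))+\tr X\;\p_\eta\mL(z,A)\,.
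$$
Put $\delta A=AM(0)+\kappa A$, with the number $\kappa$ fixed by $\tr\delta A=\tr X$. The last formula says that the
variation of $\Phi$ along $\delta A$ is $\delta\Phi=\Phi\,(M+\kappa)$. If $\delta A=0$, then $M$ is constant and
$X=0$. So the linear map $X\mapsto\delta A$ is injective, and every variation of $A$ arises in this way.

The sum of the residues of $\tr(\Phi^{-1}\delta\Phi)=\tr(M+\kappa)$ in $|z|<\rho$ is $\tr X=\tr\delta A$. By (\ref{b8})
the same function equals $\tr(h^{-1}\delta h)+\tr((z+Y)^{-1}\delta Y)$, and the sum of its residues is $\tr\delta Y$.

(iii) The equations on $X$ mean that the remainder of $F^\alpha(z,X)$ vanishes:
$$
X+\sum_{i\ge0}K_i^\alpha(X)(-Y)^{i+1}=\alpha^{-1}(\tr X)\,Y\,.
$$
The l.h.s. is a linear operator close to the identity, applied to $X$. Hence $\tr X\ne0$, and we may rescale $X$
so that $\tr X=\alpha$. Then $X$ is small and solves (\ref{b9}). Thus $X=\mA(Y)$, and $\alpha=\tr Y$ by (ii).
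\hfill$\square$

By (ii), all small matrices $Y$ from one conjugacy class give Lax matrices with the same $\eta=\tr Y$. By (i), these
Lax matrices degenerate at the same points and to the same ranks. For diagonalizable $Y$, (iii) shows that $\mA(Y)$
is found from a linear system.

\subsection*{\underline{Landau-Lifshitz equations on semisimple orbits}}
Let $\mO$ be the conjugacy class of a diagonalizable matrix with distinct eigenvalues $s_1,\dots,s_m$, $m\ge2$, of
multiplicities $d_1,\dots,d_m$. Let $S(x)=\sum_as_aP_a(x)$ be a smooth $2\pi$-periodic function with values in $\mO$,
and $U(z)=L(z,S)$. Consider formal series $P_a(v)=P_a+vP_a^{(1)}+v^2P_a^{(2)}+\dots$ such that
\beq\label{c1}
P_a(v)^2=P_a(v)\,,\qquad \p_xP_a(v)=[U(v),P_a(v)]\,.
\eq
Split $P_a^{(j)}$ into four blocks by means of $P_a$ and $1-P_a$. The first equation expresses the diagonal blocks
through the lower coefficients. The second one does the same for $[S,P_a^{(j)}]$, and hence for the off-diagonal
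blocks. So the series is unique, and its coefficients are differential polynomials in $S$. Its existence is
standard, and it also follows from the proof of Statement 4.

Denote by $\langle\,\cdot\,\rangle_j$ the coefficient of $v^j$. For constants $\gamma_a$ put
\beq\label{c2}
W(v)=\sum_a\gamma_a\big(1-P_a(v)\big)=\sum_{j\ge0}W_jv^j\,,\qquad V_j(z)=\big\langle L(z-v,W(v))\big\rangle_j\,.
\eq
Then $W_0=\sum_a\beta_aP_a$, where the numbers $\beta_a=\sum_{b\ne a}\gamma_b$ are arbitrary because $m\geq2$.
Introduce the derivation $\nabla=\p_x-[E^0(S),\,\cdot\,]$.

\noindent{\bf Statement 2.} {\em Equation (\ref{a1}) with $V=V_j$ is equivalent to
\beq\label{c3}
\p_tS=\big[\langle L(-v,W(v))\rangle_j\,,S\big]\,.
\eq
For $j\ge1$ it has the Hamiltonian form $\p_tS=[S,\delta\mH_j/\delta S]$ with
$\mH_j=j^{-1}\oint\langle\tr W(v)\p_vU(v)\rangle_{j-1}\,dx$. For $j=1$ we obtain the Landau-Lifshitz equation on $\mO$:
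\beq\label{c4}
\p_tS=\nabla W_1+[E^0(W_1),S]+[W_0,E^1(S)]+[S,E^1(W_0)]\,,
\eq
\beq\label{c5}
W_1=\sum_{a\ne b}\frac{\beta_a-\beta_b}{(s_a-s_b)^2}\,P_a(\nabla S)P_b\,,\qquad V_1(z)=-\p_zL(z,W_0)+L(z,W_1)\,,
\eq
\beq\label{c6}
\mH_1=\oint\Big(\tr\big(W_0E^1(S)\big)-\sum_{a<b}\frac{\beta_a-\beta_b}{(s_a-s_b)^3}\,
\tr\big(P_a(\nabla S)P_b(\nabla S)\big)\Big)dx\,.
\eq}

\noindent{\em Proof.} By (\ref{b5}) and (\ref{c1}),
$$
\p_xL(z-v,W)-[U(z),L(z-v,W)]=L\big(z,[L(-v,W),S]\big)\,.
$$
This proves (\ref{c3}), since $A$ is the residue of $L(z,A)$.

Let $\delta$ be a variation along $\mO$ and $P=P_a(v)$. From (\ref{c1}) and the relations $[P,[P,\delta P]]=\delta P$,
$[P,[P,\p_vP]]=\p_vP$ we get a version of the trace identity \cite{Tu}:
$$
\p_x\tr\big(P[\delta P,\p_vP]\big)=\tr\big(\p_vU\,\delta P-\delta U\,\p_vP\big)\,.
$$
Together with $r_{12}(v)=-r_{21}(-v)$ it yields
$$
\delta\oint\tr(W\p_vU)\,dx=\p_v\oint\tr(W\delta U)\,dx=-\p_v\oint\tr\big(L(-v,W)\,\delta S\big)dx\,,
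$$
which gives the Hamiltonian form.

For $j=1$ we have $\langle L(-v,W)\rangle_1=-W_2+E^0(W_1)-E^1(W_0)$. Equations (\ref{c1}) give $[S,W_1]=\nabla W_0$ and
$[S,W_2]=\nabla W_1+[W_0,E^1(S)]$, and (\ref{c4}) follows. Next, $P_aW_1P_a=0$ by the first equation in (\ref{c1}).
Applying $\nabla$ to $[S,W_0]=0$, we get $(s_a-s_b)P_a(\nabla W_0)P_b=(\beta_a-\beta_b)P_a(\nabla S)P_b$. This proves
(\ref{c5}). In the same way
$$
P_a^{(1)}=\sum_{b\neq a}(s_a-s_b)^{-2}\big(P_a(\nabla S)P_b-P_b(\nabla S)P_a\big)\,.
$$
Finally, the density of $\mH_1$ is $\tr(W_0E^1(S)-W_2S)$, and the block diagonal part of $P_a^{(2)}$ is
$(1-2P_a)(P_a^{(1)})^2$. Hence $\tr(P_a^{(2)}S)=\sum_{b\ne a}(s_a-s_b)^{-3}\,\tr(P_a(\nabla S)P_b(\nabla S))$,
which gives (\ref{c6}). \hfill$\square$

\paragraph{The case $S^2=\sigma S$.} For $W_0=\sigma S$ formula (\ref{c5}) becomes
$$
W_1=\frac1\sigma\,[S,\p_xS]+SE^0(S)+E^0(S)S-\frac2\sigma\,SE^0(S)S\,.
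$$
Without the last term $V_1$ is the $V$-matrix of \cite{AtZ}. For $\rk S=1$ and a Fourier symmetric $R$-matrix one has
$SE^0(S)=0$ \cite{AtZ}, so we recover the rank one equation of \cite{AtZ,DZ}. For higher rank the last term is
what keeps the flow on the orbit. If it is omitted, (\ref{c4}) gives
$S(\p_tS)S=2\sigma^{-1}S\,\p_x(SE^0(S)S)\,S$, while the constraint requires $S(\p_tS)S=0$.

\subsection*{\underline{Space-discrete Landau-Lifshitz equations of arbitrary rank}}
\paragraph{Spin chain.}
Consider matrices $S^k=S^{k+n}$ with the brackets (\ref{b7}) at each of $n$ sites and zero brackets between
different sites. Fix a point $w$ as above and expand
$$
F^k(u)=F(u,S^k)=\sum_{i\ge0}F^k_i\,(u-w)^i\,.
$$
Suppose that all $F_0^k$ have the same rank $d$, $0<d<N$. As shown above, this is preserved by the dynamics. Write
\beq\label{d1}
F^k_0=\xi^k\psi^k\,,\qquad\hbox{and assume}\quad\det(\psi^k\xi^{k+1})\ne0\,,
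\eq
where $\xi^k$ is an $N\times d$ matrix and $\psi^k$ is a $d\times N$ matrix. The choice $w=0$ describes spins of any rank
$d<N$ with any eigenvalues. The choice $w\ne0$ is a common zero of $\det\mL^k(z)$, and it allows invertible spins.
Neither $S^k$ nor $F^k_0$ has to be diagonalizable, and $\eta$ does not have to be small.

Introduce the matrices
\beq\label{d2}
Q_0^k=\xi^{k+1}(\psi^k\xi^{k+1})^{-1}\psi^k\,,\quad \Pi^k=1-Q_0^k\,,\quad
G^k=\xi^{k+1}(\psi^k\xi^{k+1})^{-1}(\psi^{k-1}\xi^k)^{-1}\psi^{k-1}\,.
\eq
They do not depend on the choice of the factors in (\ref{d1}). The matrix $\Pi^k$ is the projector onto $\ker F^k_0$
along $\im F_0^{k+1}$. For $j\ge1$ define recursively
\beq\label{d3}
\begin{gathered}
Q_j^k=\Pi^kC_j^{k+1}G^{k+1}-G^kC_j^k\Pi^k+\Pi^kD_j^k\Pi^k-Q_0^kD_j^kQ_0^k\,,\\
C_j^k=\sum_{i=1}^j\big(F_i^kQ^k_{j-i}-Q^{k-1}_{j-i}F_i^k\big)\,,\qquad D_j^k=\sum_{i=1}^{j-1}Q_i^kQ^k_{j-i}\,.
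\end{gathered}
\eq
By induction, $Q_j^k$ is a rational function of $S^{k-j},\dots,S^{k+j+1}$, given by the same formula for all $n$.
Put $Q^k(u)=\sum_jQ_j^k(u-w)^j$ and
\beq\label{d4}
\sum_{j\ge0}H_j(u-w)^j=\sum_{k=1}^n\log
\frac{\det\big(\psi^{k-1}F^k(u)Q^k(u)\xi^{k+1}\big)}{\det\big(\psi^kQ^k(u)\xi^{k+1}\big)}\,,\qquad
H_0=\sum_{k=1}^n\log\det(\psi^k\xi^{k+1})\,.
\eq
Each summand of $H_j$ involves at most $2j+2$ consecutive sites.

\noindent{\bf Statement 3.} {\em For every $j\ge0$ the Hamiltonian equations $\dot S^k=\{H_j,S^k\}$ are equivalent to the
discrete Zakharov-Shabat equation (\ref{a3}) with
\beq\label{d5}
M_j^k(z)=-\sum_{i=0}^j\frac{(-1)^i}{i!}\,\p_z^iL\big(z-w,Q^k_{j-i}\big)\,.
\eq
Explicitly, $\dot S^k$ is the coefficient of $(u-w)^j$ in
\beq\label{d6}
L\big(-u,Q^{k-1}(u)\big)S^k-S^kL\big(-u,Q^k(u)\big)\,,
\eq
and it depends only on $S^{k-j-1},\dots,S^{k+j+1}$. All $H_j$ are in involution, including those attached to
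different points $w$.}

For $j=0$ the equations involve only nearest neighbours:
\begin{align}
w=0:\qquad\dot S^k&=E^0(Q_0^{k-1})S^k-S^kE^0(Q_0^k)+Q_0^{k-1}E^\eta(S^k)-E^\eta(S^k)Q_0^k\,,\label{d7}\\
w\ne0:\qquad\dot S^k&=L(-w,Q_0^{k-1})S^k-S^kL(-w,Q_0^k)\,.\label{d8}
\end{align}
The main result of \cite{DZ} is (\ref{d7}) with $d=1$.

\noindent{\em Proof. Step 1: spectral projectors.}
Let $T^k(u)=F^{k+1}(u)\cdots F^{k+n}(u)$. By (\ref{d1}), $T^k(w)$ vanishes on $\ker\psi^k$ and acts invertibly on the
complementary subspace $\im\xi^{k+1}$. Take $u$ close to $w$ and any configuration close to the given one, not
necessarily of the form (\ref{d1}). The spectrum of $T^k(u)$ does not depend on $k$. It splits into $N-d$ eigenvalues
close to zero and $d$ others. Let $\hat Q^k(u)$ be the spectral projector of these $d$ eigenvalues, and let $H(u)$ be
the logarithm of their product. Both are holomorphic in $u$ and in all spins. The relation $F^kT^k=T^{k-1}F^k$ implies
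\beq\label{d9}
F^k(u)\hat Q^k(u)=\hat Q^{k-1}(u)F^k(u)\,.
\eq

{\em Step 2: $\hat Q^k=Q^k$ under the conditions (\ref{d1}).}
Clearly $\hat Q^k(w)=Q_0^k$. Suppose that the Taylor coefficients agree below the order $j$. Since $\hat Q^k$ is a
projector, $Q_0^k\hat Q_j^k+\hat Q_j^kQ_0^k+D_j^k=\hat Q_j^k$. This gives the blocks $\Pi^k\hat Q_j^k\Pi^k$ and
$Q_0^k\hat Q_j^kQ_0^k$, which are the last two terms in (\ref{d3}). From (\ref{d9}) we get
\beq\label{d10}
F_0^k\hat Q_j^k-\hat Q_j^{k-1}F_0^k=-C_j^k\,.
\eq
We have $G^kF_0^k=Q_0^k=F_0^{k+1}G^{k+1}$ and $F_0^k\Pi^k=0=\Pi^kF_0^{k+1}$. Multiplying (\ref{d10}) by $G^k$ from the left and
by $\Pi^k$ from the right, we obtain $Q_0^k\hat Q_j^k\Pi^k=-G^kC_j^k\Pi^k$. Multiplying (\ref{d10}) at the site $k+1$ by
$\Pi^k$ from the left and by $G^{k+1}$ from the right, we obtain $\Pi^k\hat Q_j^kQ_0^k=\Pi^kC_j^{k+1}G^{k+1}$.
Thus $\hat Q_j^k=Q_j^k$, and we omit the hats from now on.

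{\em Step 3: $H(u)$ equals (\ref{d4}).}
The columns of $\Xi^k=Q^k(u)\xi^{k+1}$ form a basis of $\im Q^k(u)$. By (\ref{d9}), $F^k\Xi^k=\Xi^{k-1}\Lambda^k$ with
$\Lambda^k=(\psi^{k-1}\Xi^{k-1})^{-1}\psi^{k-1}F^k\Xi^k$. Hence $e^{H(u)}=\prod_k\det\Lambda^k$, which is (\ref{d4}).

{\em Step 4: the flows.}
Let $T^k_+$ be the inverse of $T^k$ on $\im Q^k$, extended by zero on $\ker Q^k$. Then $dH=\tr(T^k_+dT^k)$. If only $S^k$
is varied, $dH=\tr(Z^kdF^k)$ with $Z^k=T^k_+F^{k+1}\cdots F^{k+n-1}$. Since $F^kT_+^k=T_+^{k-1}F^k$, we have $Z^kF^k=Q^k$
and $F^kZ^k=Q^{k-1}$. Now (\ref{b6}) gives
$$
\begin{aligned}
\{H(u),\mL^k(z)\}&=-{\rm tr}_2\big([\mL_1^k(z)F_2^k(u),r_{12}(z-u)]\,Z_2^k\big)\\
&=-\mL^k(z)L\big(z-u,Q^k(u)\big)+L\big(z-u,Q^{k-1}(u)\big)\mL^k(z)\,.
\end{aligned}
$$
The l.h.s. equals $\mL(z,\{H(u),S^k\})$. Expansion in $u-w$ gives (\ref{a3}) with (\ref{d5}), and the residue at $z=0$
gives (\ref{d6}). Conversely, the residue of (\ref{a3}) at $z=0$ determines $\dot S^k$ through $S^k$, $M_j^k$ and
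$M_j^{k-1}$. This proves the equivalence and the locality.

By (\ref{a3}), $\dot T^k(z)=[T^k(z),M_j^k(z)]$. So each flow preserves the spectrum of $T^k(z)$ for all $z$, and therefore
all the Hamiltonians. \hfill$\square$

\subsection*{\underline{Continuous limit}}
Let $S(x)\in\mO$ be as above, and assume $c=\tr S\ne0$. Put
\beq\label{e1}
\e=\frac{2\pi}n\,,\qquad\eta=c\,\e\,,\qquad x_k=x_0-k\e\,,\qquad w_a=-\e s_a\,,\qquad
S^k=\e^{-1}\mA\big(\e S(x_k)\big)\,.
\eq
Then $S^k=S(x_k)+O(\e)$. The objects attached to $w=w_a$ get the additional index $a$.

Besides the flows of Statement 3, consider the nearest-neighbour combination
\beq\label{e2}
\mN^k(z)=\sum_{a=1}^mL(z-w_a,\Pi_a^k)-L(z,1)\,.
\eq
It differs from $\sum_aM^k_{a,0}(z)$ by terms $L(z-u,1)$ with $u=w_a$ or $u=0$. By (\ref{b3}) and (\ref{b4}) such a term is
compatible with (\ref{a3}). It adds to $\dot S^k$ the on-site term $[S^k,L(-u,1)]$, which is regular at $u=0$. For the
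Baxter-Belavin $R$-matrix $L(z,1)$ is scalar, so these terms drop out and the Hamiltonian is $\sum_aH_{a,0}$.

\noindent{\bf Statement 4.} {\em For large $n$ the chain (\ref{e1}) satisfies (\ref{d1}) at each $w_a$, with $d=N-d_a$.
For every $j\ge0$
\beq\label{e3}
\sum_a\gamma_aM^k_{a,j}(z)=-V_j(z,x_k)+O(\e)\,,\qquad|z|=\rho\,,
\eq
and the corresponding $\dot S^k$ equals the r.h.s. of (\ref{c3}) at $x_k$ up to $O(\e)$, uniformly in $k$. In the same sense
the nearest-neighbour chain with $M^k=\e^{-1}\mN^k$ tends to the Landau-Lifshitz equation (\ref{c4}) with $W_0=S$.}

\noindent{\em Proof.} By Statement 1(ii) the trace of $\e S^k$ equals $\eta$ at every site. So (\ref{b8}) applies:
\beq\label{e4}
F^k(z)=\e^{-1}h\big(z,\e S(x_k)\big)\big(z+\e S(x_k)\big)\,.
\eq
Put $z=w_a+v$. Then
\beq\label{e5}
F^k(w_a+v)=\frac v\e+B(v,x_k,\e)\,,\qquad B=v\,\frac{h-1}\e+h\,(S-s_a)\,.
\eq
The function $B$ is holomorphic in $v$ and smooth in $(x,\e)$, including $\e=0$, where it equals $vU(v)-s_a$.
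The matrix $F_0^k=h\,(S(x_k)-s_a)$ has rank $N-d_a$. As $\e\to0$, the spaces $\ker F_0^k$ and $\im F_0^{k+1}$ tend to the
complementary spaces $\im P_a$ and $\ker P_a$. Hence (\ref{d1}) holds, the matrices $Q_0^k$ and $G^k$ are smooth functions of
$(x_k,\e)$, and $Q_0^k=1-P_a$ at $\e=0$.

The singular term $v/\e$ enters the recursion (\ref{d3}) only through the summand
$\e^{-1}(Q^k_{j-1}-Q^{k-1}_{j-1})$ of $C_j^k$. A difference quotient of a smooth function is smooth. By induction, every
$Q_j^k$ is a smooth function of $(x_k,\e)$ up to $\e=0$. Let $Q(v)$ be the formal series of the limits. It is
idempotent. Since $x_{k-1}=x_k+\e$, the limit of (\ref{d9}) is
$$
-v\,\p_xQ(v)+[vU(v),Q(v)]=0\,.
$$
Thus $1-Q(v)$ is the solution $P_a(v)$ of (\ref{c1}). Comparing (\ref{d5}) with (\ref{c2}), we get (\ref{e3}).

On the circle $|z|=\rho$ formula (\ref{e4}) gives $\mL^k(z)=\e^{-1}+U(z)+O(\e)$. Therefore, if $M^k$ is smooth in $(x_k,\e)$
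and equals $-V$ at $\e=0$, then
$$
\mL(z,\dot S^k)=\mL^kM^k-M^{k-1}\mL^k=\p_xV-[U,V]+O(\e)\,.
$$
Integration over the circle proves the claim about $\dot S^k$.

It remains to expand (\ref{e2}). The image of $\Pi_a^k$ is $\im P_a(x_k)$. By (\ref{e4}) its kernel is the kernel of
$$
hP_a(x_k-\e)h^{-1}=P_a-\e\nabla P_a+O(\e^2)\,,\qquad h=h\big(w_a,\e S(x_k-\e)\big)=1+\e E^0(S)+O(\e^2)\,.
$$
Hence $\Pi_a^k=P_a-\e P_a\nabla P_a+O(\e^2)$. The sum $\sum_aP_a\nabla P_a=\sum_{a\ne b}(s_a-s_b)^{-1}P_a(\nabla S)P_b$ is the
matrix $W_1$ for $\beta_a=s_a$. We conclude that
$$
\mN^k(z)=\e\big(\p_zL(z,S)-L(z,W_1)\big)+O(\e^2)=-\e V_1(z)+O(\e^2)\,.
$$
So $\e^{-1}\mN^k$ is smooth in $(x_k,\e)$, and the previous argument applies. \hfill$\square$

For the chain (\ref{e2}) the Landau-Lifshitz equation is the leading term of the limit. There is no first order
drift to subtract, in contrast to \cite{DZ}.

\subsection*{\underline{Discrete time}}
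Fix a small $\e$, and keep $\eta=c\e$ and $w_a=-\e s_a$. Let $\Sigma$ be the set of lines $\mC\mA(Y)$ with small $Y\in\e\mO$.
By Statement 1 it is a submanifold of the projective space, locally defined by $\rk F(w_a,A)=N-d_a$.
The quadratic brackets descend to the projective space, and their flows preserve these ranks. So $\Sigma$ is a Poisson
manifold.

Let $A,B$ represent points of $\Sigma$ such that $\ker F(w_a,A)\oplus\im F(w_a,B)=\mC^N$ for all $a$. This is the
condition (\ref{d1}) for two neighbouring spins. Let $\Pi_a$ and $\mN(z)$ be the corresponding matrices
(\ref{d2}), (\ref{e2}).

\noindent{\bf Statement 5.} {\em For sufficiently small $\tau$ the equation
\beq\label{f1}
\mL(z,A)\,\mL(z-\tau,B)=\mL(z-\tau,A')\,\mL(z,B')
\eq
has a solution representing a point of $\Sigma\times\Sigma$ and holomorphic in $\tau,A,B$. The resulting local map of
$\Sigma\times\Sigma$ is Poisson. Up to a rescaling $(A',B')\to(\lambda A',\lambda^{-1}B')$,
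\beq\label{f2}
\begin{aligned}
\mL(z,A')&=\mL(z,A)+\tau\big(\p_z\mL(z,A)-\mL(z,A)\mN(z)\big)+O(\tau^2)\,,\\
\mL(z,B')&=\mL(z,B)+\tau\big(\mN(z)\mL(z,B)-\p_z\mL(z,B)\big)+O(\tau^2)\,.
\end{aligned}
\eq}

\noindent{\em Proof. Step 1: existence.} Normalize $\tr A=\tr B=\eta$ and put
$$
\Omega_a(\tau)=\ker\big(F(w_a,A)F(w_a-\tau,B)\big)\,.
$$
The rank of this product is at most $N-d_a$, with equality at $\tau=0$. So $\Omega_a(\tau)$ is a holomorphic family of
$d_a$-dimensional spaces. The spaces $\Omega_a(0)=\ker F(w_a,B)$ are the eigenspaces of $\mA^{-1}(B)$. Let
$Y'=\sum_a\e s_aP_a'$ be the matrix with the eigenspaces $\Omega_a(\tau)$, and define $B'=\mA(Y')$.

For small $\tau\ne0$ consider the $2N^2$-dimensional space of functions
$\Theta(z)=\mL^{2\eta}(z,X)+\mL^{2\eta}(z-\tau,\tilde X)$, and the linear map
$$
\Theta\mapsto\sum_a\big(z(z-\tau)\Theta(z)\big)\big|_{z=w_a}P_a'\in\Mat\,.
$$
Its restriction to $\tilde X=0$ is injective by Statement 1(iii), because $2\eta\ne\tr Y'$. So its kernel has dimension
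$N^2$. By (\ref{b2}) and (\ref{b8}) the kernel contains all products $\mL(z-\tau,A')\mL(z,B')$ with $A'\in\Mat$. They form
an $N^2$-dimensional space and hence exhaust it. The l.h.s. of (\ref{f1}) also lies in the kernel, by (\ref{b2}) and
the definition of $\Omega_a(\tau)$. This proves (\ref{f1}). The matrix
$$
A'=\frac1{2\pi i}\oint_{|z|=\rho}\mL(z,A)\mL(z-\tau,B)\mL(z,B')^{-1}dz
$$
is holomorphic in $\tau$ and equals $A$ at $\tau=0$. For small $\tau\neq0$ the matrices $F(z,A)$ and $F(z,B')$ are invertible at
$z=w_a+\tau$. Then (\ref{f1}) gives $\rk F(w_a,A')=\rk F(w_a,B)$, so $A'$ represents a point of $\Sigma$.

{\em Step 2: the Poisson property.}
Let $\tau\ne0$, and let $\Theta(z)$ be the r.h.s. of (\ref{f1}). The kernels of $z(z-\tau)\Theta(z)$ at $z=w_a$ determine $B'$,
and then $A'$ is determined too, both holomorphically. So local coordinates of $(A',B')$ on $\Sigma\times\Sigma$ are functions
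of ratios of the matrix elements of $\Theta(z)$. Since $r_{12}$ depends on the difference of the spectral parameters, each
side of (\ref{f1}) satisfies (\ref{b6}) with respect to its own pair of variables. Hence these ratios have the same
brackets in the variables $(A,B)$ and $(A',B')$.

{\em Step 3: the first order in $\tau$.}
We compute $\mN(z)\mL(z,B)$ by (\ref{b4}), modulo functions of the form $\mL(z,X)$. Since $\Pi_aF(w_a,B)=0$, the limit
$u\to w_a$ gives $L(z-w_a,\Pi_a)\mL\equiv d_a\p_\eta\mL$, also when $w_a=0$. The limit $u\to0$ gives
$L(z,1)\mL\equiv N\p_\eta\mL-\p_z\mL$. As $\sum_ad_a=N$, there is a matrix $X$ such that
$\mN(z)\mL(z,B)-\p_z\mL(z,B)=\mL(z,X)$, that is
$$
F(z,X)=\big(\mN(z)+z^{-1}\big)F(z,B)-\p_zF(z,B)\,.
$$
In $|z|\leq\rho$ the function $\mN(z)+z^{-1}$ has only simple poles at the points $w_a$, with residues $\Pi_a$.

Write $F(z,B)=F_0+(z-w_a)F_1+\dots$, and let $e+\tau e_1+\dots$ be a section of $\Omega_a(\tau)$. Then $F_0e=0$, and therefore
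$F(w_a,X)e=(\Pi_a-1)F_1e$. By the definition of $\Omega_a(\tau)$, the vector $F_0e_1-F_1e$ lies in $\im\Pi_a$. Hence
$F_0e_1=(1-\Pi_a)F_1e$. Differentiating $F(w_a,B')(e+\tau e_1+\dots)=0$ at $\tau=0$, we get
$$
F(w_a,\p_\tau B')e=-F_0e_1=F(w_a,X)e\,.
$$
By Statement 1(iii), $\p_\tau B'-X$ is proportional to $B$. This is the second line of (\ref{f2}). The first line then follows
from (\ref{f1}). \hfill$\square$

Now take an even number of sites. As in \cite{KIP}, apply the map (\ref{f1}) first to the pairs $(1,2),(3,4),\dots$ and then
to the pairs $(2,3),\dots,(n,1)$. This time step is Poisson. It conjugates the monodromy matrix
$$
\mL(z,S^1)\mL(z-\tau,S^2)\cdots\mL(z,S^{n-1})\mL(z-\tau,S^n)\,,
$$
whose spectral invariants are in involution by (\ref{b6}). Each site serves once as $A$ and once as $B$, so the terms with
$\p_z\mL$ in (\ref{f2}) cancel. Up to rescalings of the spins the step is
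$$
\mL^k\ \to\ \mL^k-\tau\big(\mL^k\mN^k-\mN^{k-1}\mL^k\big)+O(\tau^2)\,.
$$
Thus it discretizes the nearest-neighbour chain (\ref{e2}), which completes the scheme of the Introduction.

Both limits in this scheme are proved for the equations of motion, as is the limit in \cite{DZ}. Convergence of solutions
and the counting of independent integrals are not considered here.

\end{document}
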